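\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ba}{\mathcal{G}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\id}{{\rm id}}
\newcommand{\pr}{{\rm pr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
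\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Parabolic geometries homogeneous under reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of parabolic geometries on algebraic homogeneous spaces of reductive Lie groups. We show that each of them is locally a correspondence space over a geometry with an invariant Weyl structure. Neither generalized symmetries nor compactness are needed. We also describe all complex homogeneous spaces of reductive groups that carry an invariant parabolic geometry, or an invariant affine connection, in terms of open orbits in vector spaces and flag varieties. As an application, an essential transitive conformal action of this kind forces conformal flatness in every signature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

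We assume some acquaintance with parabolic geometries and follow the notation of \cite{parabook,GZ}. Throughout, $(\ba\to M,\om)$ is a parabolic geometry of type $(G,P)$ with curvature $\ka$ on a connected manifold. The Lie algebra $\fg$ is real simple and $P$ normalizes every parabolic subalgebra containing $\fp$, which is automatic if $P$ is connected or $\fp$ is maximal. Regularity and normality are assumed only where we say so. A Lie group $K$ acts by automorphisms and transitively on $M$, and $H$ is the stabilizer of a fixed $x_0\in M$. Each frame $u_0\in\ba$ over $x_0$ determines a homomorphism $\iota:H\to P$.

\begin{itemize}
\item We write $\Xi$ for the set of simple restricted roots that defines $\fp$.
\item A subset $\Lambda\subset\Xi$ defines a grading element $E_\Lambda$, a decomposition $\fg=\fg_{\Lambda,-}\oplus\fg_{\Lambda,0}\oplus\fp_{\Lambda,+}$ and a parabolic subalgebra $\fp_\Lambda=\fg_{\Lambda,0}\oplus\fp_{\Lambda,+}\supset\fp$. We write $P_\Lambda$ for the normalizer of $\fp_\Lambda$ and $G_{\Lambda,0}$ for the centralizer of $E_\Lambda$ in $G$.
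\item For a regular normal geometry, $\Psi$ is the largest subset of $\Xi$ such that the harmonic curvature $\ka_H$ vanishes upon insertion of $\fp_{\Xi-\Psi}$. It describes the smallest local twistor space, see \cite{Cap}.
\end{itemize}

The basic question about a homogeneous parabolic geometry is how far it can be reduced towards a geometry with an invariant affine connection. The following notion measures this.

\begin{defn}
A subset $\Lambda\subset\Xi$ is \emph{admissible} if $d\iota(\fh)$ lies in a Levi factor of $\fp_\Lambda$.
\end{defn}

There is always a largest admissible set (Lemma \ref{adm}). If $H$ has finitely many components, then $\Xi$ is admissible exactly when there is a $K$--invariant Weyl structure.

Gregorovi\v c and Zalabov\'a \cite[Theorem 1.3]{GZ} proved that generalized symmetries of a non--flat geometry make certain sets admissible, and they extended this to non--homogeneous geometries in \cite{GZ2}. Without generalized symmetries their theorem gives no reduction. On the other hand, correspondence spaces need not have invariant Weyl structures, even if they are not flat, see Example \ref{exF}. We prove that correspondence spaces are the only obstruction for the following class of groups.

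\begin{defn}
We say that $K$ is \emph{of reductive type} if $H$ has finitely many components and $\fk^\C$ is the Lie algebra of a complex reductive algebraic group in which $\fh^\C$ is the Lie algebra of an algebraic subgroup.
\end{defn}

The stabilizer is not assumed to be reductive. The class contains all transitive algebraic actions of real reductive algebraic groups. It also contains the identity component of the full automorphism group, if this is semisimple and transitive and $M$ is simply connected, see Remark \ref{full}. Our main result is the following.

\begin{thm}\label{main}
Suppose $K$ is of reductive type and let $\Lambda$ be the largest admissible set.
\begin{enumerate}
\item For a suitable frame $u_0$, the group $\iota(H)$ lies in $G_{\Lambda,0}\cap P$. Thus $\ba$ has a $K$--invariant reduction to this group.
\item The curvature $\ka$ vanishes upon insertion of $\fp_\Lambda$. In particular, $\Lambda\supset\Xi-\Psi$ for regular normal geometries.
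\item The geometry is locally an open subset of a correspondence space over a parabolic geometry of type $(G,P_\Lambda)$. The Lie algebra $\fk$ acts transitively on the latter and preserves a Weyl structure.
\end{enumerate}
\end{thm}

By \cite[Theorem 2.2, Proposition 2.3]{GZ}, the reduction in (1) provides a $K$--invariant complement to the vertical distribution and a $K$--invariant connection on this complement. In many cases there is no vertical distribution.

\begin{cor}\label{weyl}
If $K$ is of reductive type, then it preserves a Weyl structure in each of the following cases:
\begin{enumerate}
\item $\fp$ is maximal and $\ka\neq0$,
\item the geometry is regular and normal and $\Psi=\emptyset$.
\end{enumerate}
\end{cor}

The first case covers all non--flat projective, conformal, c--projective, almost quaternionic, CR and quaternionic contact structures, as well as $(2,3,5)$--distributions.

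\begin{example}
Take a generalized path geometry, so that $\fg=\fsl(n+1,\R)$ and $\Xi=\{\alpha_1,\alpha_2\}$, and suppose both components of $\ka_H$ are non--zero. If there is a non--trivial generalized symmetry, then \cite{GZ} gives the admissible set $\{\alpha_2\}$. If $K$ is of reductive type, then $\Psi=\emptyset$ gives a full invariant Weyl structure, whether or not there is such a symmetry.
\end{example}

Theorem \ref{main} comes from a description of the underlying homogeneous spaces, which we state over $\C$. In the next two theorems, $K$ is a connected complex reductive group and $H$ is a connected algebraic subgroup. A \emph{reductive overgroup} of $H$ is a connected reductive group $R\supset H$ with a homomorphism $R\to K$ that has finite kernel and is the identity on $H$. We identify $\fr$ with its image in $\fk$.

\begin{thm}\label{structure}
Let $G$ be a complex semisimple adjoint group and $P$ a parabolic subgroup containing no simple factor. The space $K/H$ carries a $K$--invariant holomorphic Cartan geometry of type $(G,P)$ if and only if there are a set $\Lambda\subset\Xi$, a reductive overgroup $R$ of $H$, a homomorphism $\phi:R\to G_{\Lambda,0}$ and an $R$--module $V$ such that:
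\begin{enumerate}
\item $\fk/\fr\oplus V\cong\fg_{\Lambda,-}$ as $R$--modules,
\item $R$ has an open orbit in $V\times P_\Lambda/P$, and $H$ is the identity component of the stabilizer of one of its points.
\end{enumerate}
For a given geometry, one can take the largest admissible set for $\Lambda$ and choose the frame so that $\iota=\phi|_H$.
\end{thm}

The same method applies to the classical existence problem for invariant affine connections. Nomizu \cite{Nomizu} solved it when $\fh$ has an invariant complement, and Wang \cite{Wang} reduced it in general to the existence of an equivariant linear map. Pikulin and Tevelev \cite{PT} solved it for homogeneous symplectic varieties of reductive groups. For arbitrary $H$ the answer is the following.

\begin{thm}\label{affine}
The space $K/H$ carries a $K$--invariant holomorphic affine connection if and only if there are a reductive overgroup $R$ of $H$ and an $R$--module $V$ with an open orbit such that $H$ is the identity component of the stabilizer of a point of this orbit.
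\end{thm}

Returning to real geometries, we obtain a theorem of Lichnerowicz type without any compactness assumption.

\begin{cor}\label{conf}
Let a group $K$ of reductive type act transitively and conformally on a pseudo--Riemannian manifold of dimension at least $3$ and arbitrary signature. If the manifold is not conformally flat, then $K$ preserves a metric in the conformal class and $\fh$ is reductive in $\fk$.
\end{cor}

Belraouti, Deffaf and Zeghib \cite{BDZ} proved conformal flatness for essential transitive actions of semisimple groups on compact manifolds. They need no assumption on the stabilizer, so neither result contains the other. In Lorentzian signature, essential homogeneous conformal structures are known for arbitrary groups \cite{AG,LMZ}.

\begin{rem}
We do not know whether Theorem \ref{main} holds for every transitive group. Section \ref{flag} applies to all of them and gives a partial result, Corollary \ref{anyK}. Reductive type is used in Proposition \ref{over}.
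\end{rem}

Our main tool is the passage from vectors fixed by $H$ to vectors fixed by a minimal reductive group containing $H$. It rests on theorems of Luna and Kempf and is close in spirit to the reductive envelopes of Andr\'e and Kahn \cite{AK}. The final vanishing argument parallels the theorem of Biswas and McKay \cite{BM} that rational curves make a holomorphic Cartan geometry a correspondence space. Here the complete curves are not given, and most of the work consists in producing them.

{\bf Outline of the article.} Section \ref{ext} translates the problem into algebra. Section \ref{hull} studies reductive hulls and proves Theorem \ref{affine}. In Section \ref{flag} we show that a hull of the stabilizer has an open orbit in $P_\Lambda/P$. Theorems \ref{structure} and \ref{main} are proved in Section \ref{red}, and their corollaries in Section \ref{app}. Appendix \ref{ApA} states the results from invariant theory that we use, and Appendix \ref{ApB} contains two examples.

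\section{Extensions and admissible sets}\label{ext}

By \cite[Sections 1.5.15--16]{parabook}, a homogeneous geometry together with a frame is the same as an \emph{extension} $(\alpha,\iota)$. Here $\iota:H\to P$ is a homomorphism, and $\alpha:\fk\to\fg$ is an $H$--equivariant linear map that restricts to $d\iota$ on $\fh$ and induces an isomorphism $\fk/\fh\cong\fg/\fp$. The curvature is the $H$--invariant element of $\wedge^2(\fg/\fp)^*\otimes\fg$ given by
$$\ka(\alpha X,\alpha Y)=[\alpha X,\alpha Y]-\alpha[X,Y].$$
A change of frame conjugates $(\alpha,\iota)$ by an element of $P$. Admissibility makes sense for the complexified pair $(\alpha,d\iota)$, too.

\begin{lem}\label{adm}
There is a largest admissible set $\Lambda$, and $\fp_\Lambda^\C$ corresponds to the largest admissible set of the complexification. If $H$ has finitely many components, then $\iota(H)\subset G_{\Lambda,0}$ for a suitable frame.
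\end{lem}
\begin{proof}
Let $\Lambda'\subset\Xi$ and let $\lambda$ be an element of the center of $\fg_{\Lambda',0}$ on which all roots in $\Lambda'$ are positive. The group $\exp(\fp_{\Lambda',+})$ acts transitively on $\lambda+\fp_{\Lambda',+}$, and the centralizers of the elements of this affine space are the Levi factors of $\fp_{\Lambda'}$. So $\Lambda'$ is admissible if and only if $d\iota(\fh)$ centralizes an element of $\lambda+\fp_{\Lambda',+}$. Adding two such elements, we see that a union of admissible sets is admissible.

The largest admissible set of the complexification is stable under complex conjugation, so it defines a real parabolic subalgebra $\fp_\Lambda$. The real part of a centralized element of $E_\Lambda+\fp_{\Lambda,+}^\C$ is again centralized. Hence $\Lambda$ is admissible, and it is clearly the largest admissible set. Averaging over the component group of $H$ gives an element of $E_\Lambda+\fp_{\Lambda,+}$ fixed by $\iota(H)$. A change of frame moves it to $E_\Lambda$.
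\end{proof}

From now until the end of the proof of Theorem \ref{structure}, we work over $\C$ and keep the same letters for the complexified objects, unless we say otherwise. Thus $G$ is the adjoint group of a semisimple Lie algebra $\fg$, and $\fp$ contains no simple ideal. All modules are finite--dimensional and rational.

\begin{lem}\label{alg}
Let $H\subset K$ be connected algebraic groups and let $(\alpha,d\iota)$ be an extension of their Lie algebras. Then $d\iota$ is the differential of an algebraic homomorphism $\iota:H\to P$.
\end{lem}
\begin{proof}
Let $A$ be the stabilizer of $\alpha$ in $\Aut(\fk)\times P$. We claim that $A\to\Aut(\fk)$ is injective. If $(\id,p)\in A$, then $p$ acts trivially on $\fg/\fp$. Hence $p=\exp Z$ with $Z\in\fp_+$, and $[Z,\alpha(\fk)]=0$. Suppose $Z_i\ne0$ is the lowest graded component of $Z$. There is $X\in\fg_{-1}$ with $[Z_i,X]\neq0$, see \cite[Proposition 3.1.2]{parabook}. An element of $\alpha(\fk)$ congruent to $X$ modulo $\fp$ then does not commute with $Z$, a contradiction.

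So $A$ is isomorphic to its image in $\Aut(\fk)$. This image contains $\Ad(H)$, because $(\ad B,d\iota B)$ is in the Lie algebra of $A$ for $B\in\fh$. The composition $H\to A\to P$ is the required homomorphism.
\end{proof}

\begin{rem}\label{full}
Suppose the real manifold $M$ is simply connected and $K$ is the identity component of the full automorphism group. Then $H$ is connected. One--parameter subgroups of the real analogue of $A$ act on the universal covering of $K$ and induce automorphisms of the geometry fixing $x_0$. They therefore come from $\fh$, and $\ad(\fh)$ is algebraic. If $\fk$ is semisimple, this means that $K$ is of reductive type.
\end{rem}

\section{Reductive hulls and invariant connections}\label{hull}

\begin{defn}
Let $H$ be a connected algebraic subgroup of a connected reductive group $R$. We call $R$ a \emph{hull} of $H$ if no proper connected reductive subgroup of $R$ contains $H$.
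\end{defn}

Every reductive group containing $H$ contains a hull, namely a connected reductive subgroup of minimal dimension containing $H$. For a vector $w$ in an $R$--module $W$, we write $w_0$ for its component in $W^R$ along the sum of the non--trivial irreducible submodules. We call $w_0$ the \emph{invariant part} of $w$. This applies in particular to linear maps between $R$--modules.

\begin{lem}\label{calc}
Let $R$ be a hull of $H$.
\begin{enumerate}
\item If $w\in W^H$, then $w_0\in\overline{Rw}$, and $\Phi(w)_0=\Phi(w_0)$ for every $R$--equivariant polynomial map $\Phi$ from $W$ to an $R$--module. In particular, $(fg)_0=f_0g_0$ for $H$--equivariant maps between $R$--modules, and an $H$--equivariant endomorphism $f$ has the same characteristic polynomial as $f_0$.
\item An $H$--direct summand of an $R$--module is $H$--isomorphic to an $R$--module. Two $R$--modules that are $H$--isomorphic are $R$--isomorphic.
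\item If $\tau:\fr\to W$ is $H$--equivariant and $\tau(\fh)=0$, then $\tau_0=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Theorem \ref{luna}, $H$ fixes a point of the closed orbit in $\overline{Rw}$, and the stabilizer of this point is reductive. Hence the stabilizer is $R$ and the closed orbit is a point. This point is $w_0$, because the projection to $W^R$ is constant on $\overline{Rw}$. The vector $\Phi(w_0)$ is $R$--fixed and lies in $\overline{R\Phi(w)}$, so it equals $\Phi(w)_0$.

(2) Let $\pi$ be an $H$--equivariant projector on an $R$--module. Then $\pi_0$ is a projector and $u=\pi_0\pi+(1-\pi_0)(1-\pi)$ satisfies $u_0=1$. So $u$ is invertible, and $u\pi=\pi_0u$. If $f$ is an $H$--isomorphism of $R$--modules, then $(f^{-1})_0$ is inverse to $f_0$.

(3) Let $B\in\fh$ be semisimple or nilpotent. We first find a reductive subgroup $S\subset R$ whose Lie algebra contains $B$, and an $S$--fixed $\tau'\in\overline{R\tau}$ with $\tau'(B)=0$.

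If $B$ is semisimple, let $S$ be the Zariski closure of $\exp(\C B)$ and $\tau'=\tau$. If $B$ is nilpotent, let $S$ be the subgroup generated by an $\fsl_2$--triple in which $B$ has weight $2$. Since $B$ annihilates $\tau$, the vector $\tau$ is a sum of highest weight vectors $\tau^{(j)}$ of weights $j\geq0$. The component $\tau'=\tau^{(0)}$ is $S$--fixed and is a limit of conjugates of $\tau$. Moreover, $\tau'(B)$ is the component of weight $2$ of $\tau(B)=0$.

In both cases $\tau_0\in\overline{R\tau'}$, since $\{\tau_0\}$ is the only closed orbit in $\overline{R\tau}$. By Theorem \ref{kempf}, $\tau_0$ is a limit of conjugates of $\tau'$ by elements centralizing $S$. These elements fix $B$, so $\tau_0(B)=0$.

Semisimple and nilpotent elements span $\fh$, so the ideal $\ker\tau_0$ contains $\fh$. It then contains the Lie algebra of the normal closure of $H$ in $R$. This normal closure is connected and reductive, so it equals $R$.
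\end{proof}

The third claim has the following consequence for homogeneous principal bundles with an invariant connection.

\begin{prop}\label{over}
Let $K$ and $G'$ be connected reductive groups, $H\subset K$ a connected algebraic subgroup and $\iota:H\to G'$ an algebraic homomorphism. Suppose $d\iota$ extends to an $H$--equivariant linear map $\alpha':\fk\to\fg'$. Then $\iota$ extends to a homomorphism $\phi:R\to G'$, where $R$ is both a reductive overgroup and a hull of $H$.
\end{prop}
\begin{proof}
Identify $H$ with the graph of $\iota$ and let $R\subset K\times G'$ be a hull. The map $\tau(X,Y)=\alpha'(X)-Y$ on $\fr$ is $H$--equivariant and vanishes on $\fh$. By Lemma \ref{calc}(3), $Y=\alpha'_0(X)$ for all $(X,Y)\in\fr$. Hence the projection $R\to K$ has finite kernel. We take the other projection for $\phi$.
\end{proof}

The next statement turns a direct summand of the tangent space into linear coordinates. The computation in the proof is the one behind Whitehead's first lemma.

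\begin{prop}\label{cas}
Let $R$ be a hull of $H$ and let $\fh\subset\fh_1\subset\fr$ be an $H$--submodule. Suppose $\fh_1/\fh$ is a direct summand of $\fr/\fh$ and is $H$--isomorphic to an $R$--module $V$. Then there is $v\in V^H$ such that $Y\mapsto Yv$ induces an isomorphism $\fh_1/\fh\to V$.
\end{prop}
\begin{proof}
By assumption, there is an $H$--equivariant map $\theta:\fr\to V$ that vanishes on $\fh$ and induces an isomorphism $\fh_1/\fh\to V$. Let $\langle\,,\rangle$ be the trace form of a faithful representation of $R$, let $X_i$, $X^i$ be dual bases of $\fr$, and let $C=\sum X_iX^i$ be the Casimir operator on $V$.

We first show that $V$ has no trivial summand. Otherwise there are $z\in\fr^H$ orthogonal to $\fh$ and $\xi\in\fh_1$ normalizing $\fh$ such that $\langle z,\xi\rangle=1$. By Lemma \ref{calc}(3), $z_0=0$, that is, $z$ belongs to $\fc:=\fr^H\cap[\fr,\fr]$. By Lemma \ref{calc}(1), all elements of the Lie algebra $\fc$ are nilpotent. Since $\xi$ normalizes $\fh$, it normalizes $\fc$. So $\fc+\C\xi$ is solvable, and Lie's theorem gives $\langle z,\xi\rangle=0$, a contradiction. As $C$ acts by a positive scalar on each non--trivial irreducible module, $C$ is invertible.

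Now put
$$v=\sum X_i\theta(X^i),\qquad \delta\theta(X,Y)=X\theta(Y)-Y\theta(X)-\theta([X,Y]).$$
Both are $H$--invariant, and $\delta\theta$ vanishes if one of its arguments is in $\fh$. The identity $\sum[X_i,Y]\otimes X^i+X_i\otimes[X^i,Y]=0$ gives
$$\sum X_i\,\delta\theta(X^i,Y)=C\theta(Y)-Yv.$$
Define $\tau:\fr\to\End(V)$ by $\tau(X)\theta(Y)=\delta\theta(X,Y)$ for $Y\in\fh_1$, and put $N=\sum X_i\tau(X^i)$. Then
$$Yv=(C-N)\theta(Y)\qquad\text{for }Y\in\fh_1.$$
The map $\tau$ is $H$--equivariant and vanishes on $\fh$. By Lemma \ref{calc}, $\tau_0=0$, hence $N_0=0$ and $\det(C-N)=\det C\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
By \cite{Wang}, invariant affine connections correspond to $H$--equivariant maps $\fk\to\mathfrak{gl}(\fk/\fh)$ extending the isotropy representation of $\fh$. If there is one, Proposition \ref{over} makes $\fk/\fh$ a module over a reductive overgroup $R$ which is a hull of $H$. Write $\fk=\fr\oplus\fm$ as $R$--modules. Then $\fr/\fh$ is a direct summand of $\fk/\fh$, so it is $H$--isomorphic to an $R$--module $V$. Proposition \ref{cas} with $\fh_1=\fr$ gives $v\in V$ whose orbit is open and whose stabilizer has Lie algebra $\fh$.

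Conversely, given $R$ and $V$, the $H$--module $\fk/\fh\cong\fm\oplus V$ extends to an $R$--module. The projection $\fk\to\fr$ followed by this representation defines a connection.
\end{proof}

\section{The open orbit in the flag variety}\label{flag}

Let $\Lambda$ be the largest admissible set and choose the frame so that $d\iota(\fh)\subset\fg_{\Lambda,0}$. We use the following notation.

\begin{itemize}
\item We put $G'=G_{\Lambda,0}$ and $P'=P\cap G'$.
\item We write $F=G'/P'=P_\Lambda/P$ for the flag variety, $x$ for its base point, and $T=\fg'/\fp'=\fp_\Lambda/\fp$ for its tangent space at $x$.
\end{itemize}

Thus $\fg/\fp=\fg_{\Lambda,-}\oplus T$ as $P'$--modules. A Levi subgroup of a parabolic subgroup of $G'$ containing $P'$ is $P'$--conjugate to $G_{\Lambda',0}$ for some $\Lambda\subset\Lambda'\subset\Xi$. So the maximality of $\Lambda$ says:
\begin{itemize}
\item[$(*)$] $\iota(H)$ lies in no Levi subgroup of a proper parabolic subgroup of $G'$ containing $P'$.
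\end{itemize}
In the next two statements, $H$ is any connected algebraic group with an algebraic homomorphism $\iota:H\to P'$ satisfying $(*)$.

\begin{lem}\label{codim}
Every $H$--invariant closed subvariety of $F$ that does not contain $x$ has codimension at least $2$.
\end{lem}
\begin{proof}
Otherwise there is an $H$--invariant hypersurface missing $x$. By the Borel--Weil theorem, it is cut out by a linear form $\ell$ on an irreducible module of $[\fg',\fg']$ with a highest weight $\lambda\neq0$. The lines spanned by $\ell$ and by the highest weight vector $w$ are $H$--invariant, and $\ell(w)\ne0$. Let $\fp''\supset\fp'$ be the proper parabolic subalgebra stabilizing $\C w$.

The linear form $Y\mapsto\ell(Yw)/\ell(w)$ is $H$--invariant and restricts to $\lambda$ on $\fp''\cap[\fg',\fg']$. Under the Killing form, it corresponds to an $H$--fixed element of $\lambda+\fp''_+$. The centralizer of this element is a Levi factor of $\fp''$, which contradicts $(*)$.
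\end{proof}

The following proposition is the central step. We write $\phi$ also for the differential of $\phi$ and for the induced map $\fr/\fh\to T$.

\begin{prop}\label{open}
Let $R$ be a hull of $H$ and let $\phi:R\to G'$ extend $\iota$. Suppose there are $H$--equivariant maps $b:T\to\fr/\fh$ and $\nu:T\to\fg'$ such that
$$\phi(b(t))+\nu(t)\equiv t\mod\fp'\qquad\text{for all }t\in T.$$
Then $\phi\circ b$ is an automorphism of $T$. In particular, the orbit $\phi(R)x$ is open in $F$.
\end{prop}
\begin{proof}
Choose a decomposition $\fg'=\fq\oplus D$ of $H$--modules such that $\fp'\subset\fq$ and $\dim\fq$ is minimal. Let $\pi$ be the projector onto $D$ with kernel $\fq$. Every $H$--equivariant endomorphism $e$ of $\fq$ with $e(\fp')=0$ is nilpotent. Indeed, for large $j$ the kernel of $e^j$ is a direct summand of $\fq$ containing $\fp'$.

\emph{Step 1: $\fq/\fp'$ can be made tangent to the orbit.} The endomorphism $X\mapsto(1-\pi)\nu(X+\fp')$ of $\fq$ is nilpotent. Hence $(1-\pi)\phi b$ is invertible on $\fq/\fp'$. If $\fq=\fg'$, this is our claim. So assume $\fq\neq\fg'$.

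The map $\phi b$ sends $\fq/\fp'$ isomorphically onto a complement of $D$ in $T$. We replace $\fq$ by the preimage of this complement in $\fg'$, which is again a summand of minimal dimension, and we change $\pi$ accordingly. There is now an $H$--equivariant map $a:\fq\to\fr/\fh$ with
$$a(\fp')=0,\qquad \phi(a(X))\equiv X\mod\fp'.$$
Let $\fq_0=\ker\pi_0$. It is an $R$--submodule of $\fg'$ of the same dimension as $\fq$.

\emph{Step 2: if $W$ is an $R$--module and $f:\fg'\to W$ is $H$--equivariant with $f(\fp')=0$, then $f_0(\fq_0)=0$.} Otherwise complete reducibility gives an $R$--equivariant map $s:W\to\fq_0$ such that $sf_0$ is not nilpotent on $\fq_0$. Then the invariant part of $(1-\pi)sf(1-\pi)$ is not nilpotent. By Lemma \ref{calc}(1), $(1-\pi)sf$ is not nilpotent on $\fq$. This is impossible, since it vanishes on $\fp'$.

\emph{Step 3: $\fq_0$ is a subalgebra.} For $X,Y\in\fq$, choose a representative $A\in\fr$ of $a(X)$ and write
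$$\pi[X,Y]=\beta_1(X,Y)+\beta_2(X,Y),$$
$$\beta_1(X,Y)=\pi[\phi(A),Y],\qquad\beta_2(X,Y)=\pi[X-\phi(A),Y].$$
Since $\fq$ is $H$--invariant, both terms are independent of the choice of $A$. They are $H$--equivariant bilinear maps. The map $\beta_1$ vanishes for $X\in\fp'$. The map $\beta_2$ vanishes for $Y\in\fp'$, because $X-\phi(A)\in\fp'$ and $\fp'$ is a subalgebra.

Extend $\beta_1$ and $\beta_2$ to $\fg'\times\fg'$ by applying $1-\pi$ to both arguments. By Step 2 with $W=\End(\fg')$, their invariant parts vanish on $\fq_0\times\fq_0$. By Lemma \ref{calc}(1), the invariant part of their sum is $\pi_0[(1-\pi_0)X,(1-\pi_0)Y]$. Hence $[\fq_0,\fq_0]\subset\fq_0$.

\emph{Step 4: the contradiction.} Choose $g_n\in\phi(R)$ such that $\Ad_{g_n}\pi\Ad_{g_n}^{-1}\to\pi_0$. Passing to a subsequence, we can assume that $g_nx$ converges to some $y\in F$. Since $\pi(\fp')=0$, the isotropy algebra of $y$ lies in $\fq_0$. So $\fq_0$ is a proper parabolic subalgebra of $\fg'$. It is conjugate to the Lie algebra of a parabolic subgroup $P''\supset P'$, and the projection $\bar y$ of $y$ to $G'/P''$ has isotropy algebra $\fq_0$.

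The reductive group $\phi(R)$ normalizes $\fq_0$, so it is contained in a parabolic subgroup $Q^-$ opposite to $\fq_0$. The points of $G'/P''$ opposite to $Q^-$ form an open $R$--invariant set containing $\bar y$. This set contains the projection of $g_nx$ for large $n$, and therefore the projection of $x$. Hence $P''\cap Q^-$ is a Levi subgroup of $P''$. It contains $\iota(H)$, which contradicts $(*)$.
\end{proof}

This already gives a statement for all homogeneous geometries. It yields reductions of the kind found in \cite{GZ} from symmetries that commute with the isotropy, but need not lie in the center of the Levi subgroup of $P$.

\begin{cor}\label{anyK}
Consider a real parabolic geometry with an arbitrary transitive group $K$, and let $\Lambda$ be the largest admissible set. If $s\in P$ centralizes $d\iota(\fh)$ and $\Ad_s$ is semisimple, then $s$ acts trivially on $\fp_\Lambda/\fp$.
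\end{cor}
\begin{proof}
The semisimple map $\Ad_s$ preserves the non--empty affine space of elements of $E_\Lambda+\fp_{\Lambda,+}$ centralized by $d\iota(\fh)$, so it fixes one of them. After a change of frame, this element is $E_\Lambda$. Complexify, and let $\bar H\subset P'$ be the smallest algebraic subgroup whose Lie algebra $\bar\fh$ contains $d\iota(\fh)$. It is connected, satisfies $(*)$, and preserves $\alpha(\fk)$ and $d\iota(\fh)$. Choose a hull $R$ of $\bar H$ inside the fixed point group of $s$ in $G'$, which is reductive, and write $\fg'=\fr\oplus\fr'$ as $R$--modules.

Represent $t\in T$ by an element of $\alpha(\fk)$, which is unique modulo $d\iota(\fh)$. Its components in $\fr$ and $\fr'$ define $b(t)\in\fr/\bar\fh$ and $\nu(t)$. By Proposition \ref{open}, the orbit $Rx$ is open in $F$. Since $s$ fixes this orbit pointwise, it acts trivially on $T$.
\end{proof}

\section{The reduction given by reductive groups}\label{red}

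We now assume that $K$ is a connected complex reductive group, $H$ is a connected algebraic subgroup, and $(\alpha,\iota)$ is an extension. By Lemma \ref{alg}, $\iota$ is algebraic. We keep the notation of Section \ref{flag}.

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\alpha'$ be the $\fg'$--component of $\alpha$. It is $H$--equivariant and extends $d\iota$. Proposition \ref{over} provides a reductive overgroup $R$, which is a hull of $H$, and a homomorphism $\phi:R\to G'$ extending $\iota$. Write $\fk=\fr\oplus\fm$ as $R$--modules and let $\pr$ be the projection onto $\fr$.

For $t\in T$, choose $X\in\fk$ with $\alpha(X)\equiv t$ modulo $\fp$, and put
$$b(t)=\pr(X)+\fh,\qquad \nu(t)=\alpha'(X)-\phi(\pr(X)).$$
Since $X$ is unique modulo $\fh$, these maps are well defined, and they satisfy the assumptions of Proposition \ref{open}. So $\phi b$ is invertible. For $\fh_1=\phi^{-1}(\fp')$ we obtain $\fr/\fh=b(T)\oplus\fh_1/\fh$, and thus
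$$\fm\oplus\fh_1/\fh\oplus T\cong\fk/\fh\cong\fg_{\Lambda,-}\oplus T$$
as $H$--modules. By the Krull--Schmidt theorem, $\fm\oplus\fh_1/\fh\cong\fg_{\Lambda,-}$. By Lemma \ref{calc}(2), $\fh_1/\fh$ is $H$--isomorphic to an $R$--module $V$, and $\fm\oplus V\cong\fg_{\Lambda,-}$ as $R$--modules. This is (1).

Let $v\in V^H$ be the vector from Proposition \ref{cas}. The stabilizer of $(v,x)\in V\times F$ in $R$ has Lie algebra $\{Y\in\fh_1:Yv=0\}=\fh$. Since $\dim\fr/\fh=\dim V+\dim F$, the orbit of $(v,x)$ is open. This is (2).

Conversely, suppose the data are given. After conjugating $\phi$, we can assume that the point in (2) is $(v,x)$. Let $j:\fm\oplus V\to\fg_{\Lambda,-}$ be the isomorphism from (1) and put
$$\alpha(X+Y)=j(X+Yv)+\phi(Y),\qquad X\in\fm,\ Y\in\fr.$$
This map is $H$--equivariant and equals $\phi$ on $\fh$. By (2), it induces an isomorphism $\fk/\fh\to\fg_{\Lambda,-}\oplus T$. So $(\alpha,\phi|_H)$ is an extension.
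\end{proof}

The open orbit controls all invariant tensors with arguments in $T$.

\begin{prop}\label{vanish}
Let $R$ be the group constructed in the previous proof. Then $((T^*)^{\otimes j}\otimes W)^H=0$ for every $R$--module $W$ and every $j\geq1$.
\end{prop}
\begin{proof}
Let $\Omega\subset V\times F$ be the open orbit and put $U=\{y\in F:(v,y)\in\Omega\}$. The set $U$ is Zariski open, $H$--invariant and contains $x$. By Lemma \ref{codim}, its complement has codimension at least $2$. As $F$ is simply connected, so is $U$. Hence the finite covering $R/H\to\Omega$ has a holomorphic section over $\{v\}\times U$ passing through $eH$.

The bundle $R\times_HT$ is the pullback of $TF$ under $R/H\to F$, and the bundle $R\times_HW$ is trivial. So an invariant element $t$ defines, by means of the section, a holomorphic $W$--valued covariant tensor field on $U$ with value $t$ at $x$. By the theorem of Hartogs, this field extends to $F$.

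Evaluate it on vector fields coming from $\fg'$. The result is a holomorphic function on $F$, hence a constant. The constant is zero, because each of these vector fields has a zero. Since they span $T$, we get $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We return to the real geometry. Claim (1) is contained in Lemma \ref{adm}. We fix a frame as in (1) and complexify. Since $K$ is of reductive type, the results of this section apply, and by Lemma \ref{adm} the largest admissible set does not change.

Restrict the first argument of $\ka$ to $T=\fp_\Lambda/\fp$ and decompose the second one according to $\fg/\fp=\fg_{\Lambda,-}\oplus T$. We obtain $H$--invariant elements of
$$T^*\otimes(\fg_{\Lambda,-}^*\otimes\fg)\qquad\text{and}\qquad T^*\otimes T^*\otimes\fg.$$
They vanish by Proposition \ref{vanish}. So $\ka$ vanishes upon insertion of $\fp_\Lambda$ at $u_0$. The same holds at every frame, because $\fp_\Lambda$ is $P$--invariant and $K$ is transitive. For a regular normal geometry the property passes to $\ka_H$, so $\Xi-\Lambda\subset\Psi$. This proves (2).

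By \cite{Cap}, see also \cite[Sections 1.5.13--14]{parabook}, the geometry is therefore locally an open subset of a correspondence space over a geometry of type $(G,P_\Lambda)$. The action of $\fk$ descends to this geometry. It is transitive, has isotropy algebra $\fl=\alpha^{-1}(\fp_\Lambda)$, and is described by the same map $\alpha$. The $\fp_{\Lambda,+}$--component of $\alpha|_\fl$ vanishes on $\fh$, so it defines an $H$--equivariant map from $\fl/\fh\cong T$ to $\fp_{\Lambda,+}$. It is zero by Proposition \ref{vanish}. Thus $\alpha(\fl)\subset\fg_{\Lambda,0}$, and the local $\fk$--orbit of the frame generates an invariant reduction to $G_{\Lambda,0}$. This is an invariant Weyl structure, which proves (3).
\end{proof}

\section{Invariant Weyl structures and conformal geometries}\label{app}

\begin{proof}[Proof of Corollary \ref{weyl}]
If $\fp$ is maximal, then $\Lambda$ is either $\Xi$ or empty. In the latter case $\fp_\Lambda=\fg$, and Theorem \ref{main}(2) gives $\ka=0$. If $\Psi=\emptyset$, the same claim gives $\Lambda=\Xi$. So in both cases $\Lambda=\Xi$, and the reduction in Theorem \ref{main}(1) is an invariant Weyl structure.
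\end{proof}

For conformal geometries, the conditions of Theorem \ref{structure} also exclude the module $V$.

\begin{proof}[Proof of Corollary \ref{conf}]
Consider the normal Cartan geometry of the conformal structure. Since $\fp$ is maximal and $\ka\neq0$, we have $\Lambda=\Xi$. Complexify and let $R$, $\fm$, $V$ and $v$ be as in the proof of Theorem \ref{structure}. Then $Rv$ is open in $V$, and $R$ acts conformally on $\fm\oplus V\cong\fg_{\Xi,-}$.

The module $\fm\cong\fk/\fr$ is orthogonal, because the trace form of a faithful representation of $K$ is non--degenerate on both $\fk$ and $\fr$. The module $\fm\oplus V$ is orthogonal for $[R,R]$. A completely reducible module is orthogonal if and only if it is self--dual and its irreducible symplectic summands have even multiplicities. Hence $V$ is orthogonal for $[R,R]$.

Suppose $V\neq0$. The torus $R/[R,R]$ acts on the non--zero space of $[R,R]$--invariant quadratic forms on $V$. So there is a form $Q\neq0$ that transforms by a character $\psi$ of $R$. Since $Rv$ is dense, $Q(v)\neq0$ and $\psi$ is not trivial. Then $H$ lies in the proper reductive subgroup $\ker\psi$, which is impossible for a hull.

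So $V=0$ and $R=H$. Thus $\fh$ is reductive in $\fk$, and it acts on $\fk/\fh\cong\fm$ by trace--free maps. The real stabilizer has finitely many components, so it preserves a volume density on $T_{x_0}M$. This density selects a $K$--invariant metric in the conformal class.
\end{proof}

\appendix

\section{Results from invariant theory}\label{ApA}

Let $R$ be a complex reductive group, $W$ an $R$--module and $w\in W$. The first statement is a consequence of Luna's slice theorem \cite{Luna} and includes Matsushima's criterion.

\begin{thm}\label{luna}
The closure $\overline{Rw}$ contains exactly one closed orbit $O$. The stabilizers of points of $O$ are reductive, and there is an $R$--equivariant morphism $\overline{Rw}\to O$.
\end{thm}

The second statement is due to Kempf \cite{Kempf}. It holds because $S$ lies in the optimal parabolic subgroup of $w$, and therefore in one of its Levi subgroups.

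\begin{thm}\label{kempf}
Suppose $\overline{Rw}$ contains an $R$--fixed point $w'$ and a reductive subgroup $S\subset R$ fixes $w$. Then there is a one--parameter subgroup $\lambda:\C^*\to R$ centralizing $S$ such that $\lambda(t)w\to w'$ as $t\to0$.
\end{thm}

\section{Examples}\label{ApB}

Both the module $V$ and the flag variety $F$ in Theorem \ref{structure} occur for non--flat geometries.

\begin{example}\label{exV}
Let $K=SL(3,\R)$, $R=GL(2,\R)$, $V=\R^2$ and $M=K\times_R(V-\{0\})$. The stabilizer $H$ is the affine group of the line. It is not reductive and it preserves no volume density on $\fk/\fh\cong\fm\oplus V$.

The canonical principal connection on $K\to K/R$ induces an invariant affine connection on $K\times_RV$. The zero section is totally geodesic, since it is fixed by $-\id_V$. It is the pseudo--Riemannian symmetric space $SL(3,\R)/GL(2,\R)$, which has non--constant curvature and hence is not projectively flat. So the dense subset $M$ is not projectively flat either. Thus the conclusion of Corollary \ref{conf} has no analogue for projective structures, although there is an invariant Weyl structure.
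\end{example}

\begin{example}\label{exF}
Let $m\geq3$, $K=SL(m+2,\R)$ and $R=S(GL(2,\R)\times GL(m,\R))$. Then $\fk/\fr\cong\R^2\otimes\R^{2m}$, so $K/R$ carries an invariant almost Grassmannian structure. The correspondence space $M=K\times_R\R P^1$ is homogeneous and has $\fg=\fsl(2m+2,\R)$ and $\Xi=\{\alpha_1,\alpha_2\}$.

It is not flat. Otherwise $\alpha$ would be a representation of $\fsl(m+2,\R)$ of dimension $2m+2$ containing both $\R^m$ and its dual as modules over $\fsl(m,\R)\subset\fr$. But a non--trivial representation of this dimension is the standard one or its dual, plus trivial summands.

The set $\{\alpha_2\}$ is admissible, while $\{\alpha_1\}$ is not. Indeed, $d\iota(\fh)$ contains a Borel subalgebra of the copy of $\fsl(2,\R)$ belonging to $\alpha_1$. An element centralized by this Borel subalgebra is centralized by the whole copy, so it is orthogonal to the coroot of $\alpha_1$. No element of $E_{\{\alpha_1\}}+\fp_{\{\alpha_1\},+}$ has this property. Hence $\Lambda=\{\alpha_2\}$, $V=0$, $F$ is a projective line, and $M$ has no invariant Weyl structure.
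\end{example}

\end{document}
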